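\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\DL}{\ensuremath{\mathbb{DL}}}
\newcommand{\DLT}{\ensuremath{\mathbb{DLT}}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\CT}{\mathbf{CT}}
\newcommand{\BT}{\mathbf{BT}}
\newcommand{\OO}{\mathcal{O}}

\title{Asymptotics and extremal species trees for gene family histories\\ with duplications, losses and transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A history records how a gene family evolves inside a species tree by speciation, duplication ($\mathbb D$), loss ($\mathbb L$) and horizontal transfer ($\mathbb T$). Chauve, Ponty and Wallner proved that an unranked species tree has asymptotically $\gamma\rho^{-n}n^{-3/2}$ histories with $n$ extant genes in the \DL-model. We extend this law to the \DLT-model, for all ranked species trees and all but finitely many unranked ones. They conjectured that the dominant singularity is produced at the root. We show that this holds for every ranked tree and fails for every large unranked tree. We also prove their extremal conjecture in a stronger form: for every $n\ge2$, among the species trees with $k$ leaves, the caterpillar is the unique tree with the most \DL-histories and the balanced tree is the unique tree with the fewest. Their growth factors $\rho^{-1}$ are asymptotic to $4k^2/\pi^2$ and $\beta k$, where $\beta\approx5.57$. With transfers, the growth factor is $k^2+k\log k+\OO(k)$ for every ranked tree, while for unranked trees it ranges from about $1.544\,k\log_2^2k$ to $\Theta(k^3)$.
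\end{abstract}

\section{Introduction}

The tree of a gene family often differs from the tree of the species that carry it, because genes are duplicated, lost and transferred~\cite{Maddison}. Reconciliation methods, which go back to Goodman \emph{et al.}~\cite{Goodman}, explain the difference by searching a space of evolutionary scenarios. It is therefore useful to know how large this space is, and how its size depends on the species tree. In the multispecies coalescent model, such questions lead to the enumeration of coalescent histories~\cite{Rosenberg,DR}.

For duplications, losses and transfers, the enumeration was begun by Chauve, Ponty and Wallner~\cite{CPW}. They gave grammars for four models, according to whether transfers are allowed and whether the species tree is ranked. Their main asymptotic theorem is the law $\gamma\rho^{-n}n^{-3/2}$ for the unranked \DL-model, and they noted that the proof adapts to the ranked \DL-model. With transfers the equations become interdependent. For that case they suggested an extension without proving it, and conjectured that the singularity still comes only from the square root attached to the root of the species tree~\cite[Section~3.3]{CPW}. Their experiments led to a second conjecture~\cite[Section~4.2]{CPW}: for large $n$, the caterpillar has the most \DL-histories and the balanced tree has the fewest, with growth factors that are respectively superlinear and linear in the number of species. They also observed that the growth factor in the ranked \DLT-model hardly depends on the tree, and proved exact independence in a reduced model. We know of no later progress on these questions.

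Our work draws on two other lines of research. Strongly connected positive polynomial systems have square-root singularities, by the Drmota--Lalley--Woods theorem~\cite{Drmota,FS}. Other systems can have other exponents~\cite{BD}. In particular, Bodini \emph{et al.}~\cite{BGGG} met both dominant inner radicals and the factor $n^{-5/4}$ when counting lambda-terms. On the extremal side, caterpillars and balanced trees optimize many indices of tree balance~\cite{MRR,survey}. Such results are often proved by induction on the split at the root; see~\cite{Leppala} for a recent example. We run this induction on power series, after a change of variable that makes it valid for all coefficients at once.

This paper settles both conjectures and explains the observation. We first prove the $n^{-3/2}$ law with transfers (Theorem~\ref{thm:main}). For large unranked trees it holds for a different reason than conjectured, since the equations below the root become singular first. For each of the finitely many other unranked trees, the law holds unless a certain constant equals $1/4$ exactly, a coincidence that we have not ruled out. We then prove the extremal conjecture for every size $n$ (Theorem~\ref{thm:extremal}). Finally, we estimate the growth factor with transfers uniformly over all species trees (Theorems~\ref{thm:ranked} and~\ref{thm:unranked}).

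\section{Model: histories and their generating functions}

\paragraph{Species trees.}
A species tree $\Sp$ is a rooted binary tree. We write $r$ for its root and $k$ for its \emph{size}, the number of leaves. The subtree rooted at $u$ is $\Sp_u$ and has size $k_u$. The set $\overline C(u)$ consists of the nodes that are neither in $\Sp_u$ nor ancestors of $u$. The \emph{caterpillar} $\CT_k$ and the \emph{balanced tree} $\BT_k$ are a single leaf if $k=1$. Otherwise their root subtrees are $\CT_{k-1},\CT_1$ and $\BT_{\lfloor k/2\rfloor},\BT_{\lceil k/2\rceil}$, respectively. We identify trees that differ only in the order of children.

\paragraph{Ranked trees.}
A ranking orders the internal nodes in time, ancestors first. Each branch is then subdivided by a unary node at every speciation time that it crosses. The nodes fall into $k$ \emph{time slices}, and slice $t$ has $t$ nodes. Slice $k$ consists of the leaves, and every other slice has exactly one binary node. In a ranked tree, $\overline C(u)$ denotes the set of other nodes in the slice of $u$.

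\paragraph{Histories.}
We use the histories specified by the grammar of~\cite[Section~3.1]{CPW}. A gene in species $u$ does one of three things. It may duplicate, giving an ordered pair of genes in $u$. It may be transferred, giving one gene in $u$ and one in a species of $\overline C(u)$. Or it may leave $u$: it becomes extant if $u$ is a leaf, and otherwise passes to a non-empty set of children of $u$, an omitted child being a loss. A history is a finite tree of such events, and its size is its number of extant genes. The \DL-model has no transfers. As in~\cite{CPW}, unranked \DLT-histories need not be time-consistent.

Let $H_u(z)$ count by size the histories that start with one gene in $u$. Put $\tau_u=\sum_{v\in\overline C(u)}H_v$ in the \DLT-model and $\tau_u=0$ in the \DL-model. Put $P_u=H_aH_b$ if $u$ has two children $a,b$, and $P_u=0$ otherwise. Then
\begin{equation}\label{eq:sys}
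H_u=S_u+H_u(H_u+\tau_u),\qquad
S_u=\begin{cases}z&\text{if $u$ is a leaf,}\\ P_u+\sum_{v\text{ child of }u}H_v&\text{otherwise.}\end{cases}
\end{equation}
Summing over a subtree gives
\begin{equation}\label{eq:sum}
H_u=k_uz+\sum_{v\in\Sp_u}\bigl(H_v(H_v+\tau_v)+P_v\bigr).
\end{equation}
Since $\tau_r=0$, we have $H_r=B(S_r)$, where $B(x)=(1-\sqrt{1-4x})/2$. The number of histories of size $n$ is $h_\Sp(n)=[z^n]H_r$. We denote the radius of convergence of $H_r$ by $\rho=\rho_\Sp$, and call $\rho^{-1}$ the \emph{growth factor}. For power series, $U\preceq V$ means that $V-U$ has non-negative coefficients. Logarithms without a subscript are natural.

\section{Methods}

We compare the singularity created by the equation $H_r=B(S_r)$ with that of the equations below the root.

\subsection{Asymptotic number of histories in the four models}

The law in question is
\begin{equation}\label{eq:law}
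h_\Sp(n)=\gamma_\Sp\,\frac{\rho_\Sp^{-n}}{n^{3/2}}\Bigl(1+\OO\Bigl(\frac1n\Bigr)\Bigr),\qquad\gamma_\Sp>0,
\end{equation}
for fixed $\Sp$ and $n\to\infty$. The \DL{} cases of part (a) below are due to~\cite{CPW}.

\begin{theorem}\label{thm:main}
Let $\Sp$ be a species tree of size $k\ge2$.
\begin{itemize}
\item[(a)] In both \DL-models and in the ranked \DLT-model, \eqref{eq:law} holds and $H_r(\rho)=1/2$.
\item[(b)] In the unranked \DLT-model, the series $H_u$ with $u\ne r$ have a common radius of convergence $\rho_*$, and $\kappa_\Sp=S_r(\rho_*)$ is finite.
\begin{itemize}
\item If $\kappa_\Sp>1/4$, then \eqref{eq:law} holds, $\rho<\rho_*$ and $H_r(\rho)=1/2$.
\item If $\kappa_\Sp<1/4$, then \eqref{eq:law} holds, $\rho=\rho_*$ and $H_r(\rho)=B(\kappa_\Sp)<1/2$.
\item If $\kappa_\Sp=1/4$, then $h_\Sp(n)\sim\gamma\rho_*^{-n}n^{-5/4}$ for some $\gamma>0$.
\end{itemize}
\item[(c)] Uniformly over all species trees, $\kappa_\Sp=\OO(1/\log^2k)$. Hence all but finitely many unranked trees satisfy \eqref{eq:law} in the \DLT-model, with $\rho=\rho_*$ and $H_r(\rho)<1/2$.
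\end{itemize}
\end{theorem}

The first conjecture of~\cite{CPW} predicts $H_r(\rho)=1/2$. By (c), this value in fact tends to $0$ in the unranked \DLT-model. Theorem~\ref{thm:unranked} will show that the order $1/\log^2k$ is optimal.

\begin{lemma}\label{lem:outer}
Let $U\succeq0$ satisfy $U(0)=0<U'(0)$, and suppose that $U(\sigma)=1/4$ at a point $\sigma>0$ inside its open disc of convergence. Then $B(U)$ has radius of convergence $\sigma$ and takes the value $1/2$ there. Its coefficients have the form \eqref{eq:law}, with $\rho=\sigma$ and $\gamma=\sqrt{\sigma U'(\sigma)/(4\pi)}$.
\end{lemma}

\begin{proof}
As $U'(0)>0$, we have $\operatorname{Re}U(z)<1/4$ whenever $|z|\le\sigma$ and $z\ne\sigma$. So $\sigma$ is the only zero of $1-4U$ in this closed disc, and it is simple. Now apply the transfer theorems~\cite[Theorems~VI.1 and~VI.3]{FS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
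Without transfers, $H_u=B(S_u)$. Lemma~\ref{lem:outer} applies at the leaves. If it applies at the children of $u$, then $S_u$ is at least $1/2$ at its radius of convergence, so the lemma applies at $u$ too.

In the ranked \DLT-model, let $\Sigma_t$ be the sum of the $H_u$ over slice $t$, and let $P_t=P_u$ for the binary node $u$ of that slice. Every node of the slice has $H_u+\tau_u=\Sigma_t$. Thus
\begin{equation}\label{eq:slice}
H_u=\frac{S_u}{1-\Sigma_t},\qquad \Sigma_t-\Sigma_t^2=\Sigma_{t+1}+P_t\qquad(1\le t\le k),
\end{equation}
with the conventions $\Sigma_{k+1}=kz$ and $P_k=0$. In particular $\Sigma_t=B(\Sigma_{t+1}+P_t)$. The lemma applies for $t=k$. Suppose that it applies for $t+1$. Since $0\preceq P_t\preceq\Sigma_{t+1}^2$, the series $\Sigma_{t+1}+P_t$ has the same radius of convergence as $\Sigma_{t+1}$, and is at least $1/2$ there. So the lemma applies for $t$. Finally, $\Sigma_1=H_r$.
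\end{proof}

For (b) we use the following case of the Drmota--Lalley--Woods theorem (\cite[Theorem~VII.6]{FS}, \cite[Theorem~2.33]{Drmota}). Consider a finite system $w_i=z\Phi_i(\mathbf w)$, where the $\Phi_i$ are non-linear polynomials with non-negative coefficients and $\Phi_i(\mathbf0)>0$. Suppose that its dependency graph is strongly connected and that $[z^n]w_i>0$ for all $i$ and all $n\ge1$. Then the $w_i$ have a common radius of convergence $\rho_*\in(0,\infty)$, which is their only singularity of that modulus. Near $\rho_*$, each $w_i$ is a convergent series in $Z=\sqrt{1-z/\rho_*}$, with a strictly negative coefficient of $Z$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
As noted in~\cite{CPW}, the theorem does not apply directly to \eqref{eq:sys}. We use \eqref{eq:sum} instead. Substituting $H_u=z(k_u+w_u)$ for $u\ne r$ gives a system $w_u=z\Phi_u(\mathbf w)$, with $\Phi_u$ quadratic and $\Phi_u(\mathbf0)>0$. Through the term $H_u\tau_u$, each node depends on every node on the other side of the root, so the system is strongly connected. Duplications make all coefficients $[z^n]w_u$, $n\ge1$, positive. Hence
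\[
S_r=\kappa_\Sp-dZ+\OO(Z^2),\qquad d>0,
\]
and this expansion converges.

If $\kappa_\Sp>1/4$, apply Lemma~\ref{lem:outer}. Otherwise $\operatorname{Re}S_r(z)<1/4$ for $|z|\le\rho_*$, $z\ne\rho_*$, so $H_r$ is analytic at these points. If $\kappa_\Sp<1/4$, then $H_r$ is a convergent series in $Z$ with linear coefficient $-d/\sqrt{1-4\kappa_\Sp}$. If $\kappa_\Sp=1/4$, then $H_r=\frac12-\sqrt{dZ}\,(1+\OO(Z))$. The transfer theorems give both conclusions.
\end{proof}

\begin{example}
Both strict inequalities occur. For $k=2$, the leaves satisfy $H=z+2H^2$, so $H(\rho_*)=1/4$ and $\kappa_\Sp=9/16$. For $\BT_8$, let $a,b,c$ be the series at depths $1,2,3$. They satisfy
\[
a(1-2a)=b(2+2a+b)+4ac,\quad b(1-a-4b)=c(2+6b+c),\quad c(1-a-3b-8c)=z.
\]
Suppose that $S_r=2a+a^2$ reaches $1/4$ on $(0,\rho_*]$. At that point $a=\sqrt5/2-1>0.118$. Using the first two equations alternately gives $b<0.041$, $c<0.015$, $b>0.036$ and $c>0.011$. By continuity, the three lower bounds hold at some $z<\rho_*$. Differentiating the equations there gives
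\[
0.412a'\ge2.308b',\qquad0.528b'\ge0.036a'+2.238c',\qquad0.598c'\ge0.011a'+0.033b'.
\]
These imply in turn $a'\ge5.6b'$, $b'\ge6.8c'$ and $0.598c'\ge0.64c'$, which is absurd. So $\kappa_{\BT_8}<1/4$, and the conjecture already fails with eight species.
\end{example}

\subsection{The dominant singularity for large unranked trees}

We now prove Theorem~\ref{thm:main}(c). Fix $0<z<\rho_*$ with $S_r(z)\le1/4$, and evaluate all series and their derivatives at $z$. For $u\ne r$, equations \eqref{eq:sys} and \eqref{eq:sum} give
\[
k_uz\le H_u\le S_r,\qquad H_u+\tau_u<1,\qquad P_u\le H_u^2/4,
\]
and $H_u$ is at least the sum of the values at its children. Define
\[
A_u=\sum_{v\in\Sp_u}H_v,\qquad G_u=A_u'/\tau_u'.
\]
The ratio $G_u$ measures how strongly $\Sp_u$ responds to the nodes incomparable with $u$. The next lemma shows that disjoint parts of the tree cannot both respond strongly. This will confine the large values of $A_u$ to a single path.

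\begin{lemma}\label{lem:G}
\begin{itemize}
\item[(i)] Let $u\ne r$, and let $d_v$ be the number of nodes on the path from $u$ to $v\in\Sp_u$. Then
\[
G_u\ge\sum_{v\in\Sp_u}d_vH_v\ge\frac{A_u^2}{2H_u}\qquad\text{and}\qquad G_u\ge\frac{A_u}2\log\frac{A_u}{2z}.
\]
\item[(ii)] Let $r=u_0,u_1,\dots,u_i$ be a descending path with $i\ge1$, and let $b_l$ be the sibling of $u_l$. Then $G_{u_i}\sum_{l=1}^iG_{b_l}\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Note that $\tau_v'\ge\tau_u'$ for $v\in\Sp_u$. Differentiating \eqref{eq:sum} therefore gives $H_v'\ge\tau_u'A_v$. Summing over $v$, we get $G_u\ge\sum A_v=\sum d_vH_v$. Let $L_d$ be the sum of the $H_v$ with $d_v=d$. Then $L_d\le H_u$, so
\[
A_u^2\le2\sum_dL_d(L_1+\dots+L_d)\le2H_u\sum_ddL_d.
\]

Next we show, by induction from the leaves, that
\begin{equation}\label{eq:logder}
H_v'/H_v\ge\tau_v'\log(H_v/z).
\end{equation}
Put $t=1-H_v-\tau_v$. Then $H_v=S_v/t$, so $H_v'/H_v\ge\tau_v'/t+S_v'/S_v$. For a leaf, $H_v/z=1/t$ and \eqref{eq:logder} follows. If $v$ has children $a,b$, put $m=H_a+H_b$. Since $m\le1/4$, we have $tH_v=S_v\le\frac{17}{16}m$. Also $P_v'/P_v\ge m'/m$. The induction hypothesis and the convexity of $x\log x$ now give
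\[
\frac{S_v'}{S_v}\ge\frac{m'}m\ge\tau_v'\log\frac m{2z}\ge\tau_v'\log\frac{8tH_v}{17z}.
\]
This proves \eqref{eq:logder}, because $1/t+\log t\ge1>\log(17/8)$.

Summing \eqref{eq:logder} yields $G_u\ge\sum H_v\log(H_v/z)$. We add the bound $G_u\ge\sum d_vH_v$ and use the log-sum inequality:
\[
2G_u\ge\sum_vH_v\log\frac{H_v}{ze^{-d_v}}\ge A_u\log\frac{A_u}{z\sum_ve^{-d_v}}.
\]
Finally, $\sum_ve^{-d_v}\le\sum_{d\ge1}2^{d-1}e^{-d}<2$.

(ii) For $l\le i$ we have $\Sp_{u_i}\subseteq\overline C(b_l)$, so $\tau_{b_l}'\ge A_{u_i}'$. Hence
\[
\tau_{u_i}'=\sum_lA_{b_l}'=\sum_lG_{b_l}\tau_{b_l}'\ge\tau_{u_i}'\,G_{u_i}\sum_lG_{b_l}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Put $\mu=\frac14\log k$ and $s=10^6/\mu^2$. Throughout, $k$ exceeds a sufficiently large absolute constant. Suppose that $\kappa_\Sp>s$, and choose $z<\rho_*$ with $S_r(z)=s$. Then $z\le1/(4k)$. By Lemma~\ref{lem:G}(i), $G_u\ge\mu A_u$ whenever $A_u\ge k^{-1/2}$. So $A_u\le G_u/\mu+k^{-1/2}$ for all $u\ne r$.

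\emph{A path with few transfers.}
Starting from $u_0=r$, name the children $u_i,b_i$ of $u_{i-1}$ so that $A_{u_i}\ge A_{b_i}$. For $i\ge1$ write
\[
y_i=H_{u_i},\qquad Y_i=A_{u_i},\qquad\tau_i=\tau_{u_i}=\sum_{l\le i}A_{b_l}.
\]
The $y_i$ decrease, they are at most $s$, and $\sum_iy_i\le Y_1=\tau_{b_1}<1$. By Lemma~\ref{lem:G},
\begin{equation}\label{eq:tau}
\tau_i\le\frac1{\mu G_{u_i}}+ik^{-1/2}\le\frac{2y_i}{\mu Y_i^2}+ik^{-1/2}.
\end{equation}
Let $j\ge1$ be the first index with $Y_j<100/\mu$ or $j\ge k^{1/8}$. It exists, because a leaf has $A_u\le s<100/\mu$. From $y_i\le Y_i-Y_{i+1}$ we get $y_i/Y_i^2\le1/Y_{i+1}-1/Y_i$. Use this for $i\le j-2$, and use $y_i/Y_i^2\le1/Y_i$ for $i=j-1$. This gives $\sum_{i<j}y_i/Y_i^2\le2\mu/100$, so
\begin{equation}\label{eq:T}
\sum_{1\le i<j}\tau_i\le\frac4{100}+k^{-1/4}\le\frac1{20}.
\end{equation}

\emph{A lower bound at the end of the path.}
Let $M_i=y_i+\sum_{l\le i}H_{b_l}$. Then $M_1\ge s(1-s)$, and \eqref{eq:sys} gives
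\[
M_{i+1}=M_i-y_i(y_i+\tau_i)-P_{u_i}\ge M_i\bigl(1-\tfrac54y_i-\tau_i\bigr).
\]
For $i<j$, the numbers $\frac54y_i+\tau_i$ are at most $0.1$ and their sum is at most $1.3$. Since $1-x\ge e^{-1.1x}$ on $[0,0.1]$,
\begin{equation}\label{eq:M}
M_j\ge s(1-s)e^{-1.43}\ge s/5.
\end{equation}

\emph{An upper bound.}
Suppose first that $Y_j\ge100/\mu$. Then $j=\lceil k^{1/8}\rceil$ and $y_j\le1/j$. By \eqref{eq:tau}, $M_j\le y_j+\tau_j=\OO(\mu k^{-1/8})$, contrary to \eqref{eq:M}.

So $Y_j<100/\mu$. Let $F$ be the forest of the $j+1$ subtrees rooted at $b_1,\dots,b_j,u_j$. It contains all $k$ leaves. If $j>1$, then $G_{u_{j-1}}\ge\mu Y_{j-1}\ge100$, so $\tau_{j-1}\le1/\mu$ by \eqref{eq:tau}. With $\tau_0=0$, we obtain in all cases
\[
A_F:=\sum_{v\in F}H_v=\tau_{j-1}+A_{b_j}+Y_j\le201/\mu.
\]
By Kraft's inequality and convexity, the leaves have average depth at least $\log_2(k/(j+1))\ge\mu$ in $F$. Hence $A_F\ge z\sum_{v\in F}k_v\ge\mu kz$.

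Now sum \eqref{eq:sum} over the roots of $F$. The only non-root nodes outside $F$ are $u_1,\dots,u_{j-1}$, and $u_i$ contributes $y_i\tau_i$ to $\sum_{v\in F}H_v\tau_v$. Using \eqref{eq:T}, we find
\[
M_j\le kz+\frac54A_F^2+\sum_{1\le i<j}y_i\tau_i\le\frac{201+\frac54\cdot201^2}{\mu^2}+\frac s{20}<\frac s5.
\]
This again contradicts \eqref{eq:M}. Thus $\kappa_\Sp\le s$ for all large $k$.
\end{proof}

\section{Results}

We turn to the dependence on the species tree. Table~\ref{tab} collects the estimates of this section.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Model&Smallest growth factor&Largest growth factor\\\midrule
Unranked \DL&$(\beta+o(1))\,k$&$4k^2/\pi^2+\OO(k\log k)$\\
Ranked \DLT&$k^2+k\log k+\OO(k)$&$k^2+k\log k+\OO(k)$\\
Unranked \DLT&$(\omega+o(1))\,k\log_2^2k$&$\Theta(k^3)$\\\bottomrule
\end{tabular}
\caption{Range of $\rho_\Sp^{-1}$ over species trees of size $k$. Here $\beta\approx5.57$ and $\omega\approx1.544$.}\label{tab}
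\end{table}

\subsection{Extremal species trees in the unranked \DL-model}

The next theorem and the two propositions after it prove the extremal conjecture of~\cite{CPW}.

\begin{theorem}\label{thm:extremal}
In the unranked \DL-model, every species tree $\Sp$ of size $k$ satisfies
\[
h_{\BT_k}(n)\le h_\Sp(n)\le h_{\CT_k}(n)\qquad\text{for all }n\ge1.
\]
For each $n\ge2$, the first inequality is strict unless $\Sp=\BT_k$, and the second is strict unless $\Sp=\CT_k$.
\end{theorem}

\begin{proof}
Write $U\prec V$ if $U\preceq V$ and $[z^2]U<[z^2]V$.

\emph{A change of variable.}
Let $X_\Sp=\log(1+H_r)$. For a single leaf this is $\psi=\log(1+B)$, and
\[
\psi'=\frac1{(1+B)(1-2B)}=\frac1{1-B-2B^2}\succeq0.
\]
Therefore $\phi(x)=\psi(e^x-1)=x+x^2+\cdots$ has non-negative coefficients $\phi_m$. If $\Sp$ has root subtrees $\Sp_a,\Sp_b$, then $1+S_r=(1+H_a)(1+H_b)$, so
\[
X_\Sp=\phi(X_{\Sp_a}+X_{\Sp_b}).
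\]
In particular $X_\Sp=kz+\cdots\succeq0$. For series $U,V\succeq0$ without constant term,
\[
\phi(U)-\phi(V)=(U-V)\,\phi[U,V],\qquad\phi[U,V]=\sum_{i,j\ge0}\phi_{i+j+1}U^iV^j\succeq1.
\]
So $\phi$ preserves both $\preceq$ and $\prec$. Moreover, $\phi[U,V]$ increases coefficientwise with $U$ and $V$.

\emph{Convexity in $k$.}
Let $(U_k)$ be either of the sequences $(X_{\CT_k})$ and $(X_{\BT_k})$, and put $\Delta_k=U_{k+1}-U_k$. We claim that $\Delta_1\prec\Delta_2\prec\cdots$.

For $k\ge2$ we have $U_k=\phi(N_k)$, where $N_k=U_{k-1}+U_1$ for caterpillars and $N_k=U_{\lfloor k/2\rfloor}+U_{\lceil k/2\rceil}$ for balanced trees. Put $p(k)=k-1$ in the first case and $p(k)=\lfloor k/2\rfloor$ in the second. Then $N_{k+1}-N_k=\Delta_{p(k)}$, and so
\[
\Delta_k=\Delta_{p(k)}E_k,\qquad E_k=\phi[N_{k+1},N_k]=1+(2k+1)z+\cdots.
\]
Since $\Delta_1=\phi(2\psi)-\psi\succeq z$, induction gives $\Delta_k\succeq z$ for all $k$. Thus the $N_k$ increase, and $E_k-E_{k-1}\succeq2z$ for $k\ge3$. Now $\Delta_2-\Delta_1=\Delta_1(E_2-1)\succeq5z^2$. For $k\ge3$, we have $\Delta_{p(k)}\succeq\Delta_{p(k-1)}$ by induction, so
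\[
\Delta_k-\Delta_{k-1}\succeq\Delta_{p(k-1)}(E_k-E_{k-1})\succeq2z^2.
\]
This proves the claim. It follows that $U_i+U_{k-i}$ strictly decreases, in the sense of $\prec$, as $i$ runs from $1$ to $\lfloor k/2\rfloor$.

\emph{Induction on the tree.}
Let $\Sp_a$ and $\Sp_b$ have sizes $i$ and $k-i$. By convexity and induction on $k$,
\begin{align*}
X_{\BT_{\lfloor k/2\rfloor}}+X_{\BT_{\lceil k/2\rceil}}&\preceq X_{\BT_i}+X_{\BT_{k-i}}\preceq X_{\Sp_a}+X_{\Sp_b}\\
&\preceq X_{\CT_i}+X_{\CT_{k-i}}\preceq X_{\CT_1}+X_{\CT_{k-1}}.
\end{align*}
One of the first two relations is strict unless $\Sp=\BT_k$, and one of the last two is strict unless $\Sp=\CT_k$. Applying $\phi$ gives $X_{\BT_k}\preceq X_\Sp\preceq X_{\CT_k}$, with the same strictness. Taking exponentials gives the stated inequalities.

Finally, if $X_\Sp\prec X_{\Sp'}$, then $e^{X_{\Sp'}}-e^{X_\Sp}\succeq cz^2e^{X_\Sp}$ for some $c>0$. All coefficients of $e^{X_\Sp}=1+H_r$ are positive, so $h_\Sp(n)<h_{\Sp'}(n)$ for every $n\ge2$.
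\end{proof}

\begin{proposition}
In the unranked \DL-model, $\rho_{\CT_k}^{-1}=4k^2/\pi^2+\OO(k\log k)$.
\end{proposition}

\begin{proof}
For $j\le k$, let $F_j$ be the value of the generating function of $\CT_j$ at $\rho=\rho_{\CT_k}$, and put $w=F_1$. Then $\rho=w-w^2$, $F_k=1/2$, and
\[
D_j:=F_j-F_{j-1}=F_j^2+w+wF_{j-1}\qquad(2\le j\le k).
\]
In particular $w\le D_j$, so $w\le1/(2k)$. Also $F_j\le2(F_j-F_j^2)\le5F_{j-1}$. For $t\in[F_{j-1},F_j]$ we deduce that
\[
0\le D_j-(t^2+w)=(F_j-t)(F_j+t)+wF_{j-1}\le7tD_j.
\]
Divide by $D_j(t^2+w)$, integrate over $[F_{j-1},F_j]$ and sum over $j$:
\[
0\le\int_w^{1/2}\frac{dt}{t^2+w}-(k-1)\le\int_w^{1/2}\frac{7t\,dt}{t^2+w}=\OO\Bigl(\log\frac1w\Bigr).
\]
The first integral is $\pi/(2\sqrt w)+\OO(1)$. Hence $\pi/(2\sqrt w)=k+\OO(\log k)$, and the claim follows.
\end{proof}

\begin{proposition}
Let $a_0=1/2$ and $a_{j+1}=\sqrt{1+a_j-a_j^2}-1$. The limit $\beta=\lim_j1/(2^ja_j)$ is finite and positive, and $\rho_{\BT_k}^{-1}\sim\beta k$ in the unranked \DL-model.
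\end{proposition}

\begin{proof}
We have $2a_{j+1}/a_j=(1-a_j)/(1+a_{j+1}/2)$. So $a_j\le2^{-j-1}$, and the product of these ratios converges to a positive limit.

If $k=q2^j$, then $\BT_k$ is a complete tree of height $j$ with a copy of $\BT_q$ in place of each leaf. Descending from $H_r(\rho)=1/2$, we see that the generating function of $\BT_q$ takes the value $a_j$ at $\rho_{\BT_k}$. This function is $qz+\OO(z^2)$. Hence $\rho_{\BT_k}^{-1}\sim q/a_j\sim\beta k$ for fixed $q$ and $j\to\infty$.

The growth factor of $\BT_k$ is non-decreasing in $k$, since $\Delta_k\succeq0$ in the proof of Theorem~\ref{thm:extremal}. Given an integer $Q$, every $k\ge Q$ lies between $q2^j$ and $(q+1)2^j$ for some $j$ and some $Q\le q<2Q$. So all limit points of $\rho_{\BT_k}^{-1}/k$ are within a factor $1+1/Q$ of $\beta$. Let $Q\to\infty$.
\end{proof}

\subsection{Growth factors in the ranked \DLT-model}

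The next result confirms the near independence observed in~\cite{CPW}: the growth factors of two ranked trees of size $k$ differ by a factor less than $1+1/k$.

\begin{theorem}\label{thm:ranked}
Let $c_0=2$ and $c_{t+1}=c_t^2/(c_t-1)$. In the ranked \DLT-model, every ranked tree of size $k$ satisfies
\[
kc_k\le\rho_\Sp^{-1}<k(c_k+1).
\]
In particular, $\rho_\Sp^{-1}=k^2+k\log k+\OO(k)$ uniformly in the tree and its ranking.
\end{theorem}

\begin{proof}
Evaluate \eqref{eq:slice} at $z=\rho$. Put $R_t=1/\Sigma_t$ and $g(x)=x^2/(x-1)$. Then $R_1=2$, $R_{k+1}=1/(k\rho)$, and
\[
R_{t+1}=g(R_t)+\varepsilon_t,\qquad\varepsilon_t=\frac{P_t}{\Sigma_{t+1}(\Sigma_{t+1}+P_t)}\ge0.
\]
Since $0\le g'\le1$ on $[2,\infty)$, we get $0\le R_{k+1}-c_k\le\sum_t\varepsilon_t$.

To bound this sum, let $q_t$ be the sum of $(H_u/\Sigma_t)^2$ over slice $t$, so that $0<q_t\le1$. Fix $t<k$ and abbreviate $\Sigma=\Sigma_{t+1}$ and $P=P_t$. In slice $t$ we have $H_u/\Sigma_t=S_u/(\Sigma+P)$. The binary node, with children $a,b$, has $S_u^2\ge H_a^2+H_b^2+2P+P^2$. Therefore $q_t(\Sigma+P)^2\ge q_{t+1}\Sigma^2+2P+P^2$, which gives
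\[
q_t-q_{t+1}\ge\frac{2P(1-\Sigma)}{(\Sigma+P)^2}\ge\varepsilon_t.
\]
The last step uses $\Sigma\le1/4$ and $P\le\Sigma^2/4$. As $\varepsilon_k=0$, we obtain $\sum_t\varepsilon_t\le q_1-q_k<1$.

Finally, $c_k=k+2+\sum_{t<k}1/(c_t-1)$. This first gives $k+2\le c_k\le k+3+\log k$, and then $c_k=k+\log k+\OO(1)$.
\end{proof}

\subsection{Growth factors in the unranked \DLT-model}

Without a ranking, the shape of the tree matters again. The balanced tree remains asymptotically minimal, but the caterpillar is far from maximal. Put $\omega=\min_{\theta>0}(e^\theta-1)/\theta^2$.

\begin{theorem}\label{thm:unranked}
In the unranked \DLT-model, the following hold as $k\to\infty$.
\begin{itemize}
\item[(a)] The smallest growth factor of a tree of size $k$ and the growth factor of $\BT_k$ are both asymptotic to $\omega k\log_2^2k$. Moreover, $\kappa_{\BT_k}=\Theta(1/\log^2k)$.
\item[(b)] The largest growth factor is $\Theta(k^3)$, whereas that of $\CT_k$ is $\OO(k^2)$.
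\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}(c), we may assume that $\kappa_\Sp<1/4$ and $\rho=\rho_*$.

\emph{Upper bounds.}
Given $z>0$, call non-negative numbers $(x_u)_{u\ne r}$ a \emph{supersolution} if they satisfy \eqref{eq:sys} with $\ge$ in place of the first equality. Iterating the right-hand sides from $0$ counts histories of increasing height, and the values stay below any supersolution. So the existence of a supersolution implies $z\le\rho_*$.

Let $\Sp$ have height $\ell$, and put $q=e^{\theta/\ell}$, where $\theta$ attains the minimum defining $\omega$. For $u$ at depth $i$, set $x_u=zk_uq^{\ell+1-i}$. At these values $S_u\le x_u/q+x_u^2$. Hence they form a supersolution if
\[
zk\Bigl(q^\ell+\sum_{i=1}^\ell q^i\Bigr)\le1-\frac1q.
\]
As $\ell\to\infty$, the bracket is asymptotic to $\ell(e^\theta-1)/\theta$ and the right-hand side to $\theta/\ell$. Thus $\rho^{-1}\le(\omega+o(1))k\ell^2$. Every tree has $\ell<k$, and $\BT_k$ has $\ell=\lceil\log_2k\rceil$. This gives the bound $\OO(k^3)$ and the upper bound for $\BT_k$. The estimate of $\kappa_{\BT_k}$ follows from $\kappa_\Sp\ge k\rho_*$ and Theorem~\ref{thm:main}(c).

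For $\CT_k$, take $z=1/(16k^2)$, with $x_u=2z$ at leaves and $x_u=4zk_u$ at internal nodes. The sum of all $x_u$ is at most $1/4$, so the inequalities at the leaves hold. At an internal node, $x_u$ exceeds the sum over its children by at least $2z$. Only leaves are incomparable with such a node, so the quadratic terms total at most $8z^2k+4zk\cdot6zk\le2z$. Hence $\rho^{-1}\le16k^2$.

\emph{The lower bound in (b).}
Join $\CT_{\lfloor k/2\rfloor}$ and $\CT_{\lceil k/2\rceil}$ under a new root, and put $m=\lfloor k/2\rfloor$. For $z<\rho_*$, Lemma~\ref{lem:G}(i) shows that both children of the root have
\[
G_u\ge z\sum_{d=1}^md(m+1-d)\ge zm^3/6.
\]
Their product is at most $1$ by Lemma~\ref{lem:G}(ii). So $\rho^{-1}\ge m^3/6$.

\emph{The lower bound in (a).}
Let $\Sp$ be any tree, and put $L=\log_2k$ and $z=\rho_*$. We may assume that $z\ge1/(kL^3)$. Delete all nodes $v$ with $k_v>k/L$. Each deleted non-root node has $H_v\ge zk_v>L^{-4}$. On the other hand, $\sum_{v\ne r}H_v=\tau_a+\tau_b<2$, where $a,b$ are the children of the root. So what remains is a forest of at most $2L^4+2$ subtrees, containing all the leaves. Put $D=\lfloor L-6\log_2L\rfloor$. At most $(2L^4+2)2^D=o(k)$ leaves have depth less than $D$ in this forest.

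Among the roots of the forest, choose $u$ with the least value $\tau=\tau_u$. Every node $v$ of the forest has $H_v\ge S_v/(1-\tau)\ge e^\tau S_v$. A leaf of depth at least $D$ therefore contributes at least
\[
z\sum_{i=1}^De^{i\tau}\ge z\,\frac{e^{D\tau}-1}{\tau}\ge\omega zD^2\tau
\]
to the sum of the $H_v$ over its subtree of the forest. All these subtrees except $\Sp_u$ lie in $\overline C(u)$, and $k_u\le k/L$. Hence $\tau\ge(1-o(1))\,k\,\omega zD^2\tau$. This gives $z^{-1}\ge(\omega-o(1))kL^2$, uniformly in $\Sp$.
\end{proof}

\section{Conclusion and perspectives}

The $n^{-3/2}$ law extends to histories with transfers by two different mechanisms. In a ranked tree, summing over time slices restores a chain of nested radicals, and the outermost one dominates. In a large unranked tree, the singularity is created by the transfers below the root. Without transfers, the caterpillar and the balanced tree are the extremal unranked trees at every family size.

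Theorem~\ref{thm:main} falls short of the law for all trees in one respect: we have not excluded $\kappa_\Sp=1/4$ for finitely many unranked trees. The threshold in our proof is effective, but much too large for an exhaustive check. We expect that equality never occurs. It would also be interesting to find the constant in the bound $\Theta(k^3)$, and to decide whether two caterpillars joined at the root attain it.

\end{document}
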